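\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,paralist,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\hold}{\operatorname{hold}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Recomputing descendants in random $d$-DAGs]{Recomputing descendants in random $d$-DAGs:\\ the pebbling complexity of Argon2i}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80 (Primary); 05C20, 60C05, 68Q17, 94A60 (Secondary)}

\begin{document}

\begin{abstract}
We determine, up to constants, the memory needed to evaluate a random recursive $d$-DAG in which every vertex also points to its predecessor. This graph underlies the password hashing function Argon2i. For uniform attachment, we show that the parallel cumulative pebbling cost is $\Theta(n^{1+1/\sqrt2})$, that the least possible number of pebbles is $\Theta(\sqrt n)$, and that the optimal sequential time with $s$ pebbles is $ne^{\Theta(n/s)}$. For the attachment rule of the standardised Argon2i, the three answers are $\Theta(n^{(7+\sqrt{13})/6})$, $\Theta(n^{2/3})$ and $ne^{\Theta((n/s)^2)}$. The results on the cumulative cost close the polynomial gaps left in 2017 by Alwen, Blocki and Pietrzak and by Blocki and Zhou. The lower bounds rest on estimates for sets of descendants that survive the deletion of an arbitrary set of stored vertices, and which can therefore be iterated through all scales.
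\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Fix an integer $d\geq1$ and a real number $\kappa\geq 1$, and let $H_n$ be the following random directed acyclic graph (DAG) on $[n]$. Every vertex $j\geq2$ sends one arrow to $j-1$; these arrows form the \emph{spine}. It also sends $d$ \emph{random arrows}, whose targets are of the form
\begin{equation}\label{eq:model}
 j-\big\lceil (j-1)U^\kappa\big\rceil,
\end{equation}
with an independent uniform variable $U$ on $(0,1)$ for each arrow. If $\kappa=1$, the targets are uniform on $[j-1]$, so $H_n$ is the random recursive $d$-DAG $G_n$ with a spine added. Other values of $\kappa$ give scaled attachment rules as in \cite{BF}.

Much of the literature on $G_n$ regards it as a random circuit, in which each gate is computed from its out-neighbours, and asks what an evaluation costs. The parallel time is the depth, which is logarithmic \cite{AGM,BF,DJ,TX}. The work needed for the output $n$ is its number of \emph{descendants}, that is, of vertices reachable from $n$. For $d\geq2$, Janson \cite{Jan} showed that this number has order $n^{(d-1)/d}$ and found its limit law. Burghart \cite{Bur}, whose paper is our starting point, computed the expected number of descendants shared by two outputs, and located the earliest gate that an output does not need.

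The remaining resource is memory. An evaluation that stores only a set $P$ of values must recompute those descendants of its next gates that can be reached without passing through $P$. In $G_n$ this is cheap, because the depth is small. With the spine it is expensive, and for this reason $H_n$ is used in cryptography. For $d=1$ it is the usual idealisation of one pass of Argon2i \cite{BDK}, the data-independent mode of the winner of the Password Hashing Competition. The case $\kappa=1$ corresponds to the original design, known as Argon2i-A, and $\kappa=2$ to the version Argon2i-B that was standardised in \cite{RFC}.

Memory is measured by the black pebble game. A sequence $P_a,\dots,P_b$ of vertex sets of a DAG $H$ is \emph{legal} if, for $a<t\leq b$, all out-neighbours of the vertices in $P_t\setminus P_{t-1}$ belong to $P_{t-1}$. It is \emph{sequential} if always $|P_t\setminus P_{t-1}|\leq1$. A \emph{pebbling} of $H$ is a legal sequence $P_0=\emptyset,P_1,\dots,P_T$ in which every vertex occurs; for $H_n$ this just means that $n$ occurs. Its \emph{time} is $T$, its \emph{space} is $\max_t|P_t|$, and its \emph{cost} is $\sum_t|P_t|$. We write $\cc(H)$ for the least cost of a pebbling, $\Sp(H)$ for the least space of a sequential pebbling, and $T(H,s)$ for the least time of a sequential pebbling with space at most $s$.

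The cumulative cost $\cc$ was introduced by Alwen and Serbinenko \cite{AS}, and is the standard measure of resistance to parallel attacks. Storing everything costs $\Theta(n^2)$, but Alwen and Blocki \cite{AB} found that a power of $n$ can be saved. The best bounds that we know of are due to Alwen, Blocki and Pietrzak for $\kappa=1$, and to Blocki and Zhou for $\kappa=2$. In them, $\tilde\Omega$ hides powers of $\log n$.

\begin{theorem}[{\cite{ABP,BZ}}]\label{thm:known}
 With high probability, the cumulative cost of the Argon2i-A graph is $\tilde\Omega(n^{5/3})$ and $O(n^{1.708})$, and that of the Argon2i-B graph is $\tilde\Omega(n^{7/4})$ and $O(n^{1.768})$.
\end{theorem}

For sequential pebblings of Argon2i-A, Boneh, Corrigan-Gibbs and Schechter \cite{BCS} proved that space $s$ forces time $\Omega(n^2/s)$; further polynomial trade-offs for Argon2 appear in \cite{BH}. Particular low-memory strategies have been observed to be far slower than this \cite{BDK,BK}, but we are not aware of a superpolynomial lower bound for a single pass. This leaves two problems:
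\begin{enumerate}[(i)]
 \item What is the true exponent of $\cc(H_n)$?
 \item How many pebbles does $H_n$ require, and how does the time grow as the space is reduced?
\end{enumerate}
We solve the first in Theorem~\ref{thm:cc} and the second in Theorem~\ref{thm:space}.

In \cite{Bur,Jan}, the vertices whose descendants are counted are fixed in advance. Here both they and the stored set may depend on the whole graph, so exact distributions must give way to estimates that hold for all choices at once. Section~\ref{sec:desc} collects the basic estimates. Section~\ref{sec:technical} contains a technical theorem on the cost of a recomputation, and Sections~\ref{sec:cc} and~\ref{sec:space} contain the proofs of the two main theorems. The proofs are self-contained.

\subsection{Main results}

Define
\[
 \theta:=\frac{\kappa-1+\sqrt{\kappa^2+2\kappa+5}}{2}\qquad\text{and}\qquad \rho:=\frac{\theta}{1+\theta}.
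\]
We will use these numbers only through the relations
\begin{equation}\label{eq:theta}
 \theta+\rho=\kappa+1,\qquad \rho(1+\theta)=\theta,\qquad 0<\rho<1,\qquad\theta>\kappa.
\end{equation}

\begin{theorem}\label{thm:cc}
 There are constants $c,C>0$, depending only on $d$ and $\kappa$, such that with high probability
 \begin{equation}\label{eq:cc}
  c\,n^{1+\theta/(\kappa+1)}\leq\cc(H_n)\leq C\,n^{1+\theta/(\kappa+1)}.
 \end{equation}
 More generally, put $L(s):=\min\{n/s,\,n^{1/(\kappa+1)}\}$, with $n/0=\infty$. Then with high probability, for all $0\leq s\leq n/2$ simultaneously,
 \begin{equation}\label{eq:ccs}
  c\,nL(s)^\theta\leq\min_{|S|\leq s}\cc(H_n-S)\leq C\,nL(s)^\theta.
 \end{equation}
\end{theorem}

The exponent in \eqref{eq:cc} equals
\[
 1+\frac1{\sqrt2}=1.7071\ldots\quad\text{for }\kappa=1,\qquad\qquad \frac{7+\sqrt{13}}6=1.7675\ldots\quad\text{for }\kappa=2.
\]
The minimum in \eqref{eq:ccs} is the cost of evaluating all gates when $s$ values of our choice are supplied and stored for free.

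\begin{remark}
 The upper bound uses the recursive attack of \cite{ABP}, which was known to achieve the exponent in \eqref{eq:cc} up to an arbitrary $\varepsilon>0$; we only remove this loss. The main new assertion is that the attack is optimal. The lower bounds in \cite{ABP,BZ} already use the alternative that a pebbling must either keep many pebbles or recompute often. We show that each recomputation, although it may advance in many places in parallel, faces the same alternative on a finer scale. This can be repeated for about $\log\log n$ scales with only a constant loss in total.
\end{remark}

Our second main result describes what happens when the memory is bounded at all times.

\begin{theorem}\label{thm:space}
 There are constants $c,C>0$, depending only on $d$ and $\kappa$, such that with high probability
 \begin{equation}\label{eq:space}
  c\,n^{\kappa/(\kappa+1)}\leq\Sp(H_n)\leq C\,n^{\kappa/(\kappa+1)},
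 \end{equation}
 and, for all $s$ with $Cn^{\kappa/(\kappa+1)}\leq s\leq cn$ simultaneously,
 \begin{equation}\label{eq:tradeoff}
  n\exp\big(c(n/s)^\kappa\big)\leq T(H_n,s)\leq n\exp\big(C(n/s)^\kappa\big).
 \end{equation}
\end{theorem}

For example, if $\kappa=2$, then dividing the memory by a large factor $L$ multiplies the time by $e^{\Theta(L^2)}$. The least space that permits time $n^{A}$, for a fixed $A>1$, is therefore of order $n/\sqrt{\log n}$.

\begin{remark}\label{rem:general}
 The lower bounds in both theorems use only the spine and condition \eqref{eq:lowerhyp} below. They pass to supergraphs, since a pebbling restricts to a pebbling of any subgraph. The upper bounds use only the independence of the random arrows and condition \eqref{eq:upperhyp}, where the constant $2$ is immaterial. In particular, the theorems do not depend on rounding conventions in \eqref{eq:model}, nor on whether a random arrow may end at $j-1$. (If it may not, redefine $\varphi(j)$ in \eqref{eq:lowerhyp} to be $j-1$ with probability $1/2$.)
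\end{remark}

\begin{remark}
 Our results concern the pebble game. The reduction in \cite{AS} turns lower bounds on $\cc$ into lower bounds on cumulative memory in the parallel random oracle model. We have not optimised any constants, and make no claims about concrete parameter choices.
\end{remark}

\subsection{Notation}

We put $\beta:=1/\kappa\in(0,1]$. The letters $c,C$ denote positive constants that depend only on $d$ and $\kappa$ and may vary between occurrences; numbered constants keep their values. We always assume $n$ to be large, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

Intervals consist of integers, and the length of an interval is its number of elements. A set $A$ is \emph{above} $B$ if $\min A>\max B$. When an interval of vertices is divided into \emph{blocks}, these are consecutive intervals of equal length. Time intervals are \emph{non-overlapping} if any two share at most an endpoint. The \emph{depth} of a DAG is the largest number of vertices on a directed path.

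\section{Descendants and Recomputation}\label{sec:desc}

Let $P_a,\dots,P_b$ be a legal sequence in $H_n$. For a vertex $v$ occurring in it, let $\tau(v)$ be the first $t\in[a,b]$ with $v\in P_t$. By legality,
\begin{equation}\label{eq:keyobs}
 \text{if $\tau(v)>a$ and $v\longrightarrow v'$, then $v'\in P_{\tau(v)-1}$, and so $\tau(v')<\tau(v)$.}
\end{equation}
Thus all descendants of $v$ in $H_n-P_a$ must be pebbled before $v$.

We call a block \emph{touched} in $[a,b]$ if it meets some $P_t$ with $t\in[a,b]$. We call it \emph{fresh} in $[a,b]$ if it is disjoint from $P_a$ and contained in $P_{a+1}\cup\dots\cup P_b$.

\begin{lemma}\label{lemma:fresh}
 Let $X$ be an interval of vertices divided into blocks, of which $k$ are touched in $[a,b]$. Then at least $k-2|P_a\cap X|-1$ of its blocks are fresh in $[a,b]$.
\end{lemma}
\begin{proof}
 Let $B$ be a touched block other than the lowest block of $X$, and let $B'$ be the block just below it. If $P_a$ misses $B\cup B'$, then $B'$ is fresh, by \eqref{eq:keyobs} applied along the spine. Each element of $P_a\cap X$ rules out at most two blocks $B$.
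\end{proof}

We turn to the random arrows. By \eqref{eq:model}, a random arrow from $j$ has length at most $k\in[j-1]$ with probability $(k/(j-1))^\beta$. Hence
\begin{equation}\label{eq:upperhyp}
 \IP(\text{a given random arrow from $j$ has length}<x)\leq(2x/j)^\beta\qquad\text{for }x>0.
\end{equation}
Let $\varphi(j)$ be the target of the first random arrow from $j$. These variables are independent. Since $k^\beta-(k-1)^\beta\geq\beta k^{\beta-1}$, they satisfy
\begin{equation}\label{eq:lowerhyp}
 \IP(\varphi(j)=i)\geq p\,(j-i)^{\beta-1}n^{-\beta}\qquad\text{for }1\leq i<j\leq n,
\end{equation}
with a constant $p\in(0,1]$, namely $p=\beta$. For $0<R\leq n$ we define
\[
 w(R):=pR\,(R/n)^\beta\leq R.
\]

\begin{lemma}\label{lemma:noarrow}
 Let $A,B\subseteq[n]$ lie in a common interval of length at most $R$, with $A$ above $B$. Then
 \[
  \IP\big(\varphi(A)\cap B=\emptyset\big)\leq\exp\Big(-\frac{|A|}R\cdot\frac{|B|}R\cdot w(R)\Big).
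 \]
\end{lemma}
\begin{proof}
 As $\beta\leq1$, each $j\in A$ has $\IP(\varphi(j)\in B)\geq|B|\,w(R)/R^2$, and these events are independent.
\end{proof}

For the upper bounds we need to know that short arrows are rare. Given an integer $1\leq q\leq n^{\kappa/(\kappa+1)}$, let $x_j:=nj^2/q^2$ and divide $[n]$ into the \emph{windows} $W_j:=(x_{j-1},x_j]$, $j\in[q]$, some of which may be empty. For $0\leq i<j\leq q$, let $e(j,i)$ count the random arrows that start in $W_j$ and have a target greater than $x_i$. The restriction on $q$ is equivalent to
\begin{equation}\label{eq:q}
 q\leq nq^{-\beta}.
\end{equation}

\begin{lemma}\label{lemma:windows}
 The following hold whp.
 \begin{enumerate}[(i)]
  \item For all $q$ as above and all sequences $q\geq j_0>j_1>\dots>j_k\geq0$,
  \begin{equation}\label{eq:windows}
   \sum_{i=0}^{k-1}e(j_i,j_{i+1})\leq20d\,nq^{-\beta}.
  \end{equation}
  \item For every real $1\leq L\leq n^{1/(\kappa+1)}$ there is a set $S_L$ of at most $42dn/L$ vertices such that $H_n-S_L$ has depth at most $L^{\kappa+1}$.
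 \end{enumerate}
\end{lemma}
\begin{proof}
 By \eqref{eq:upperhyp}, a random arrow from $v\in W_j$ has a target greater than $x_i$ with probability at most
 \[
  \big(2(1-x_i/v)\big)^\beta\leq\big(2(1-i^2/j^2)\big)^\beta\leq4(j-i)j^{-\beta}.
 \]
 Using $|W_j|\leq2nj/q^2+1$ and \eqref{eq:q}, we obtain
 \[
  \IE\, e(j,i)\leq8d(j-i)nq^{-1-\beta}+d\leq9d(j-i)nq^{-1-\beta}.
 \]
 Put $\mu:=nq^{-\beta}\geq\max\{q,\sqrt n\}$. The left-hand side of \eqref{eq:windows} is a sum of independent indicators with mean at most $9d\mu$. By the exponential Markov inequality, it exceeds $20d\mu$ with probability at most $\exp(9(e-1)d\mu-20d\mu)\leq e^{-4\mu}$. There are at most $2^{q+1}$ sequences for each $q$, so (i) follows from a union bound.

 For (ii), take $q=\lfloor L^\kappa\rfloor$. Let $S_L$ consist of the multiples of $\lceil q^\beta\rceil$ and of all vertices that send a random arrow into their own window. Applying (i) to the sequence $q,q-1,\dots,0$ gives $|S_L|\leq21dnq^{-\beta}\leq42dn/L$. Within one window, a path avoiding $S_L$ follows the spine and has at most $q^\beta$ vertices. So the depth is at most $q^{1+\beta}\leq L^{\kappa+1}$.
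\end{proof}

\begin{remark}
 Sets of this kind were introduced in \cite{AB}. The quadratic spacing of the windows avoids the logarithmic factor that equal windows produce for $\kappa=1$.
\end{remark}

\section{A Technical Theorem}\label{sec:technical}

Fix $\delta:=2^{-7}$. A \emph{scale} is a pair $(N,m)$ of powers of two with $n^{\kappa/(\kappa+1)}\leq m\leq N\leq n/2$. Its blocks are obtained by dividing $(N,2N]$ into $m$ blocks of length $\ell:=N/m$, and its \emph{load} is $\lambda:=w(N)/m$. From $w(N)\leq N$ we get
\begin{equation}\label{eq:load}
 \lambda\leq\ell\qquad\text{and}\qquad\lambda^\kappa\leq(n/m)^\kappa\leq m.
\end{equation}
An \emph{$(N,m)$-recomputation} is a legal sequence $P_a,\dots,P_b$ with $|P_a|\leq\delta m$ in which at least $(1-\delta)m$ blocks of the scale are touched.

\begin{theorem}\label{thm:technical}
 There is a constant $c_0>0$ for which the following holds whp. If $(N,m)$ is a scale of load $\lambda$, if $P_a,\dots,P_b$ is an $(N,m)$-recomputation, and if $S\subseteq P_t$ for all $t\in[a,b]$, then
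 \begin{equation}\label{eq:technical}
  \sum_{t=a+1}^b|P_t\setminus S|\geq c_0N\lambda^\theta.
 \end{equation}
\end{theorem}

The proof needs two properties of $H_n$. In a scale with $\ell\geq4$, say that a block $B$ is \emph{linked} to a lower block $B'$ if $\varphi$ maps some vertex in the bottom quarter of $B$ into the top quarter of $B'$. (This is a version of the meta-graph of \cite{ABH,ABP}.) A \emph{chain} is a sequence of blocks, each linked to the next. We claim that for a suitable constant $C_1\geq4$, and for $C_2:=96/\delta$, the following are true.
\begin{enumerate}[(a)]
 \item Let $(N,m)$ be a scale of load $\lambda\geq C_1$. With probability at least $1-e^{-m}$, every family of at least $(1-5\delta)m$ of its blocks contains a chain of at least $\frac14(\lambda/C_1)^\kappa$ blocks.
 \item Let $(N,m)$ and $(N/2,m')$ be scales, the second of load $\lambda'\geq3$, with $m'\geq2m\log\lambda'$. Put $\xi:=C_2N/\lambda'$. With probability at least $1-e^{-m'}$, whenever $A\subseteq(N,2N]$ is a union of at most $m$ intervals and $|A|\geq\xi$, the set $\varphi(A)$ meets at least $(1-\delta)m'$ blocks of $(N/2,m')$.
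\end{enumerate}
In (b) we have $\lambda'\leq N/m'$, and therefore
\begin{equation}\label{eq:xi}
 \xi\geq C_2m'.
\end{equation}
We first deduce the theorem, and then prove the claims.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
 There are $O(\log^2n)$ scales, and all have $m\geq\sqrt n$. So whp the conclusions of (a) and (b) hold for all admissible parameters, and we work on this event. Put $M:=32C_2/\delta$, and choose a constant $\lambda_*\geq C_1$ such that
 \begin{equation}\label{eq:lambdastar}
  \frac{\lambda^{1-\rho}}{8M}\geq2\log(2M\lambda^\rho)\qquad\text{for all }\lambda\geq\lambda_*.
 \end{equation}
 We prove \eqref{eq:technical} by induction on $N$, with
 \[
  c_0:=\min\Big\{\frac1{2\lambda_*^\theta},\ \frac{\delta}{256MC_1^\kappa}\Big\}.
 \]

 By Lemma~\ref{lemma:fresh}, at least $(1-3\delta)m-1\geq(1-4\delta)m$ blocks are fresh. Their vertices lie outside $S\subseteq P_a$, so the sum in \eqref{eq:technical} is at least $N/2$. This settles the case $\lambda<\lambda_*$ without using the induction hypothesis.

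 Now let $\lambda\geq\lambda_*$. Let $m'$ be the power of two for which $\lambda':=w(N/2)/m'$ satisfies $M\lambda^\rho\leq\lambda'<2M\lambda^\rho$. Since $w(N/2)\geq w(N)/4$, it follows from \eqref{eq:lambdastar} that
 \begin{equation}\label{eq:mprime}
  \frac{m'}m\geq\frac{\lambda}{4\lambda'}\geq\frac{\lambda^{1-\rho}}{8M}\geq2\log\lambda'\geq2.
 \end{equation}
 Moreover $m'\leq w(N/2)\leq N/2$. Hence $(N/2,m')$ is a scale, and (b) applies.

 Call a time $t$ \emph{light} if $|P_t|\leq\delta m'$, and \emph{heavy} otherwise. A vertex $v$ of a fresh block is called light or heavy according to the time $\tau(v)$. A fresh block is \emph{heavy} if at most a quarter of its vertices are light.

 \smallskip\noindent\emph{Case 1: at least $(1-5\delta)m$ blocks are heavy.}
 By (a), there is a chain of at least $\frac14(\lambda/C_1)^\kappa$ heavy blocks. Joining its links along the spine gives a directed path which stays in these blocks and contains the middle half of each. Every such middle half has at least $\ell/4$ heavy vertices. By \eqref{eq:keyobs}, $\tau$ is strictly decreasing along the path, so $(a,b]$ contains at least $\frac{\ell}{16}(\lambda/C_1)^\kappa$ heavy times. At each of them $|P_t\setminus S|\geq\delta m'-\delta m\geq\delta m'/2$. By \eqref{eq:mprime} and \eqref{eq:theta}, the sum in \eqref{eq:technical} is at least
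 \[
  \frac{\delta}{32C_1^\kappa}\,N\lambda^\kappa\,\frac{m'}m\geq\frac{\delta}{256MC_1^\kappa}\,N\lambda^{\kappa+1-\rho}\geq c_0N\lambda^\theta.
 \]

 \smallskip\noindent\emph{Case 2: fewer than $(1-5\delta)m$ blocks are heavy.}
 Then at least $\delta m$ fresh blocks are not heavy, so there are at least $\delta N/4$ light vertices. Put $t_0:=a$. For as long as possible, let $t_{k+1}$ be the least $t\leq b$ such that at least $\xi$ light vertices $v$ have $\tau(v)\in(t_k,t]$. This defines light times $t_0<\dots<t_J$.

 At most $\delta m'\leq\xi$ vertices first appear at any one light time, by \eqref{eq:xi}. So each $(t_k,t_{k+1}]$ accounts for at most $2\xi$ light vertices, and $(t_J,b]$ for fewer than $\xi$. As $\lambda'\geq M$, we obtain
 \[
  J\geq\frac{\delta N}{8\xi}-\frac12=\frac{4\lambda'}M-\frac12\geq\frac{2\lambda'}M.
 \]

 Fix $k<J$, and let $A$ be the set of all vertices $v$ in fresh blocks, light or heavy, with $\tau(v)\in(t_k,t_{k+1}]$. Since $\tau$ is increasing on each fresh block, $A$ meets each block in an interval. Also $|A|\geq\xi$. By (b) and \eqref{eq:keyobs}, at least $(1-\delta)m'$ blocks of $(N/2,m')$ are touched in $[t_k,t_{k+1}]$. Since $t_k$ is light, $P_{t_k},\dots,P_{t_{k+1}}$ is an $(N/2,m')$-recomputation.

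 We apply the induction hypothesis to these $J$ sequences. It shows that the sum in \eqref{eq:technical} is at least
 \[
  \frac{2\lambda'}M\cdot c_0\frac N2(\lambda')^\theta\geq c_0NM^\theta\lambda^{\rho(1+\theta)}\geq c_0N\lambda^\theta.\qedhere
 \]
\end{proof}

\subsection{Proof of Claim (a)}

We adapt the local expansion argument of Erd\H os, Graham and Szemer\'edi \cite{EGS}. We twice use the fact that a finite family of intervals has a pairwise disjoint subfamily covering at least half of its union. (Take a minimal subfamily with the same union, order it from left to right, and keep either the odd or the even members.)

Let $q$ be the largest power of two with $q\leq(\lambda/C_1)^\kappa$. Then $q\leq m$ by \eqref{eq:load}, and it suffices to find chains of at least $q/2$ blocks. Arrange the blocks in $q$ consecutive \emph{groups} of $h:=m/q$ blocks, numbered upwards. A \emph{run} is an interval of groups. A run of $r$ groups is \emph{defective} if it contains two families $\mathcal A,\mathcal B$ of at least $rh/32$ blocks each, with $\mathcal A$ above $\mathcal B$, such that no block of $\mathcal A$ is linked to a block of $\mathcal B$.

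A run of $r$ groups has $R=rN/q$ vertices, and
\[
 w(R)=(r/q)^{1+\beta}w(N)\geq rh\lambda q^{-\beta}\geq C_1rh.
\]
The bottom quarters of the blocks in $\mathcal A$ contain at least $R/128$ vertices, and so do the top quarters of those in $\mathcal B$. By Lemma~\ref{lemma:noarrow}, the run is defective with probability at most
\[
 3^{rh}\exp(-2^{-14}C_1rh)\leq\exp(-6rh/\delta),
\]
provided that $C_1$ is large enough. These events are independent for disjoint runs. If the defective runs cover more than $\delta q$ groups, then some disjoint defective runs cover at least $\delta q/2$ groups. There are at most $3^q$ families of disjoint runs, so this has probability at most $3^qe^{-3m}\leq e^{-m}$. Assume from now on that it does not happen.

Given a family of at least $(1-5\delta)m$ blocks, delete all blocks outside the family and all blocks in defective runs. At most $6\delta m$ blocks are deleted. Call a group \emph{bad} if it lies in a run in which more than a quarter of the blocks are deleted, and \emph{good} otherwise. By the covering fact there are at most $48\delta q\leq q/2$ bad groups.

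The \emph{height} of a remaining block is the largest number of blocks in a chain of remaining blocks that starts with it. For a run $I$ with some remaining block, let $\mu(I)$ be the lower median of the heights of its remaining blocks. We show that $\mu(\{x\})<\mu(\{y\})$ for all good groups $x<y$. The good groups then have at least $q/2$ distinct medians, all of them positive integers, which proves the claim.

Let $k\geq0$ be maximal with $2(2^{k+1}-1)\leq y-x+1$. For $0\leq i\leq k$, consider the runs
\[
 I_i:=[x+2^i-1,\ x+2^{i+1}-2]\qquad\text{and}\qquad J_i:=[y-2^{i+1}+2,\ y-2^i+1],
\]
which have $2^i$ groups each. The runs
\begin{equation}\label{eq:runs}
 \{x\}=I_0,\ I_1,\ \dots,\ I_k,\ J_k,\ \dots,\ J_1,\ J_0=\{y\}
\end{equation}
are disjoint and listed in increasing order. Each makes up at least half of a run containing $x$ or $y$, so at least half of its blocks remain.

Let $I$ and $J$ be consecutive in \eqref{eq:runs}, with $J$ above $I$, and let the smallest run containing both have $r$ groups. By the maximality of $k$, both $I$ and $J$ have at least $r/8$ groups. Let $\mathcal A$ consist of the remaining blocks in $J$ of height at most $\mu(J)$, and $\mathcal B$ of the remaining blocks in $I$ of height at least $\mu(I)$. Each family has at least $rh/32$ blocks. The enclosing run contains remaining blocks, so it is not defective. Hence some block of $\mathcal A$ is linked to a block of $\mathcal B$, and has greater height than that block. It follows that $\mu(J)>\mu(I)$, as required. \qed

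\subsection{Proof of Claim (b)}

We may assume $\xi\leq N$, since otherwise there is no set $A$ to consider. By \eqref{eq:xi} we have $\xi\geq4m$. Let $g$ be the largest power of two with $g\leq\xi/(4m)$, and cut $(N,2N]$ into consecutive pieces of length $g$. Every set $A$ as in (b) contains at least $\xi/g-2m\geq2m$ whole pieces. It therefore suffices to treat the sets $A'$ that are unions of exactly $2m$ pieces. These have $|A'|=2mg\geq\xi/4$, and their number is at most
\[
 \binom{N/g}{2m}\leq\Big(\frac{4eN}\xi\Big)^{2m}\leq(\lambda')^{2m}\leq e^{m'}.
\]
Let $B$ be a union of at least $\delta m'$ blocks of $(N/2,m')$, so that $|B|\geq\delta N/2$. Lemma~\ref{lemma:noarrow} with $R=2N$, together with $w(2N)\geq\lambda'm'$, gives
\[
 \IP\big(\varphi(A')\cap B=\emptyset\big)\leq\exp\Big(-\frac\xi{8N}\cdot\frac\delta4\cdot\lambda'm'\Big)=e^{-3m'}.
\]
There are at most $2^{m'}$ sets $B$, and a union bound completes the proof. \qed

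\section{Proof of Theorem~\ref{thm:cc}}\label{sec:cc}

Since \eqref{eq:cc} is the case $s=0$ of \eqref{eq:ccs}, we prove the latter.

\subsection{Proof of Theorem~\ref{thm:cc}, lower bound}

Work on the event of Theorem~\ref{thm:technical}. Let $|S|\leq s$, and let $Q_0,\dots,Q_T$ be a pebbling of $H_n-S$. Then the sets $P_t:=Q_t\cup S$ form a legal sequence in $H_n$ in which every vertex occurs. Let $N$ be the power of two in $(n/4,n/2]$, and let $m$ be the least power of two with $m\geq\max\{s/\delta,\,n^{\kappa/(\kappa+1)}\}$.

If $m\leq N$, then $(N,m)$ is a scale of load at least $cL(s)$, and $P_0,\dots,P_T$ is an $(N,m)$-recomputation. Hence $\sum_t|Q_t|\geq cnL(s)^\theta$ by \eqref{eq:technical}. If $m>N$, then $s>\delta n/4$, so $L(s)$ is bounded and the trivial estimate $\sum_t|Q_t|\geq n-s\geq n/2$ suffices. \qed

\subsection{Proof of Theorem~\ref{thm:cc}, upper bound}

The following lemma is the recursive attack of \cite{ABP}, with parameters chosen so that the costs of successive levels of the recursion decrease geometrically.

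\begin{lemma}\label{lemma:attack}
 Suppose that the conclusion of Lemma~\ref{lemma:windows}(ii) holds, and put $C_3:=1000d$. For $1\leq L\leq n^{1/(\kappa+1)}$, every induced subgraph $F$ of $H_n$ of depth at most $L^{\kappa+1}$ has a pebbling with time at most $2L^{\kappa+1}$ and cost at most $C_3nL^\theta$.
\end{lemma}
\begin{proof}
 Write $D:=L^{\kappa+1}\leq n$ and $L':=L^\rho/4\leq L/4$. Sort the vertices of $F$ into at most $D$ layers according to the longest path starting from them. If $L'<1$, we pebble one layer per round and remove nothing, at cost at most $nD=nL^{\theta+\rho}\leq4nL^\theta$. Otherwise, by induction on $\lfloor\log_4L\rfloor$, we may assume the lemma for $L'$.

 Split each layer into as few sets of size at most $\lceil n/D\rceil\leq2n/D$ as possible. This gives a partition $V_1,\dots,V_T$ of $F$ with $T\leq2D$, such that the out-neighbours of $V_t$ in $F$ lie in $V_1\cup\dots\cup V_{t-1}$. We will pebble $V_t$ in round $t$.

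 Divide the rounds into consecutive \emph{epochs} $0,1,\dots$ of $g:=\lceil4L^\theta\rceil$ rounds, the last possibly shorter. The sets $V_t$ of one epoch contain at most $10nL^{-\rho}$ vertices in total. Let $S:=S_{L'}$. For each epoch $k\geq2$, let $F_k$ be the subgraph of $F-S$ induced by the vertices of epochs $0,\dots,k-2$, and let $X_k$ be the set of out-neighbours in $F_k$ of the vertices of epoch $k$. By induction, $F_k$ has a pebbling $\mathcal P_k$ with cost at most $C_3nL^{\rho\theta}$ and time at most $2(L')^{\kappa+1}\leq g$. The last inequality holds because $\rho(\kappa+1)\leq\theta$ by \eqref{eq:theta}.

 Our pebbling of $F$ is the union of the following:
 \begin{itemize}
  \item each vertex of $V_t$ is held from round $t$ until the end of the next epoch, and for ever if it lies in $S$;
  \item the pebbling $\mathcal P_k$ is run during epoch $k-1$;
  \item each vertex of $X_k$ is held from its first appearance in $\mathcal P_k$ until the end of epoch $k$.
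 \end{itemize}
 This is legal. Indeed, let $t$ lie in epoch $k$. An out-neighbour of $V_t$ belongs to epoch $k-1$ or $k$, or to $S$, or to $X_k$, and in each case it is held in round $t-1$. An out-neighbour in $F$ of a vertex of $F_k$ lies either in $F_k$, where $\mathcal P_k$ provides it, or in $S$, in which case it has been held since epoch $k-2$ or earlier.

 Apart from the pebblings $\mathcal P_k$, each round uses at most
 \[
  |S|+20nL^{-\rho}+20(d+1)nL^{-\rho}\leq250dnL^{-\rho}
 \]
 pebbles. The number of pebblings $\mathcal P_k$ is at most $T/g\leq L^\rho/2$. By \eqref{eq:theta}, the total cost is at most
 \[
  500dnL^{\kappa+1-\rho}+\tfrac12C_3nL^{\rho(1+\theta)}=C_3nL^\theta.\qedhere
 \]
\end{proof}

Now put $L:=\min\{42dn/s,\,n^{1/(\kappa+1)}\}\leq42dL(s)$. Take $S=\emptyset$ if $L=n^{1/(\kappa+1)}$, and $S=S_L$ otherwise. In both cases $|S|\leq s$ and $H_n-S$ has depth at most $L^{\kappa+1}$. Lemma~\ref{lemma:attack} gives the upper bound in \eqref{eq:ccs}. \qed

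\section{Proof of Theorem~\ref{thm:space}}\label{sec:space}

\subsection{Proof of Theorem~\ref{thm:space}, upper bound}

We use a recursive strategy in the spirit of \cite{HPV,LT}. Assume the conclusion of Lemma~\ref{lemma:windows}(i), and fix an integer $1\leq q\leq n^{\kappa/(\kappa+1)}$. For $X\subseteq W_j$, the procedure $\mathrm{Get}(j,X)$ starts with no pebbles on $W_1\cup\dots\cup W_j$, and does the following.
\begin{enumerate}[1.]
 \item For $i=j-1,j-2,\dots,1$, in this order, it calls $\mathrm{Get}(i,X')$, where $X'$ is the set of out-neighbours of $W_j$ in $W_i$.
 \item It pebbles the vertices of $W_j$ in increasing order.
 \item It removes all pebbles from $W_1\cup\dots\cup W_j$ except those on $X$.
\end{enumerate}
Removals are merged with the next placement. Running $\mathrm{Get}(q,\{n\})$ gives a sequential pebbling of $H_n$. It involves $2^{q-1}$ calls in all, so its time is at most $n2^q$.

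At any moment, the active calls have indices $q=j_0>j_1>\dots>j_k$. For $i<k$, the call with index $j_i$ holds only out-neighbours of $W_{j_i}$ lying strictly between the windows $W_{j_{i+1}}$ and $W_{j_i}$. There are at most $e(j_i,j_{i+1})+1$ of these, counting the spine. The innermost call holds at most $(d+1)|W_{j_k}|+1\leq Cn/q$ pebbles. By \eqref{eq:windows} and \eqref{eq:q}, the space is at most $C_4nq^{-\beta}$ for a constant $C_4$.

The choice $q=\lfloor n^{\kappa/(\kappa+1)}\rfloor$ gives the upper bound in \eqref{eq:space}. The choice $q=\lceil(C_4n/s)^\kappa\rceil$ is admissible for $s\geq Cn^{\kappa/(\kappa+1)}$, and gives the upper bound in \eqref{eq:tradeoff}. \qed

\subsection{A hierarchy of gadgets}

For the lower bound, we locate in $H_n$ a recursive structure modelled on the graphs of Paul, Tarjan and Celoni \cite{PTC}. Let $c_1\in(0,1)$ be a small constant, and let $K\geq0$ and $u\geq1$ be integers with
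\begin{equation}\label{eq:Ku}
 u\,2^{K(1+\beta)}\leq c_1n.
\end{equation}
Put $C_5:=6/(1-2^{-\beta/2})$, and define for $0\leq k\leq K$
\[
 u_k:=2^ku,\qquad m_k:=2^9u_k,\qquad\ell:=\frac n{C_5m_K},\qquad\ell_k:=\big\lceil2^{-k\beta/2}\ell\big\rceil.
\]
If $c_1$ is small enough, \eqref{eq:Ku} gives $2^{-K\beta/2}\ell\geq1$, and hence $\ell_k\leq2\cdot2^{-k\beta/2}\ell$.

A \emph{port of level $k$} is an interval divided into $m_k$ blocks of length $\ell_k$. A \emph{gadget} is an interval $Z$ made up of the following adjacent parts, listed from top to bottom.
\begin{itemize}
 \item At level $0$: two ports $X_0$ and $X_3$ of level $0$.
 \item At level $k\geq1$: a port $X_0$ of level $k$, two gadgets $Z_1$ and $Z_2$ of level $k-1$, and a port $X_3$ of level $k-1$. We denote the top ports of $Z_1$ and $Z_2$ by $X_1$ and $X_2$.
\end{itemize}
The \emph{exit} $X_4$ of a gadget $Z$ of level $k$ is the port of level $k$ immediately below $Z$. It is not part of $Z$. Thus the exit of $Z_1$ is $X_2$, and the exit of $Z_2$ is $X_3$. We refer to $X_0,\dots,X_4$ as the ports of $Z$, omitting $X_1$ and $X_2$ at level $0$.

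The length $z_k$ of a gadget of level $k$ satisfies $z_0/m_0=2\ell_0$ and $z_k/m_k=z_{k-1}/m_{k-1}+\ell_k+\ell_{k-1}/2$. So the gadget and its exit have total length at most
\[
 3m_k\sum_{i=0}^k\ell_i\leq C_5m_k\ell=2^{k-K}n=:R_k.
\]
In particular, we can fix a gadget $Z^*$ of level $K$ which lies in $[n]$ together with its exit. From now on we consider only the gadgets in its recursive decomposition.

A gadget is \emph{sound} if, for any two of its ports $X_i,X_j$ with $i<j$ and any union $A$ of at least $1/16$ of the blocks of $X_i$, the set $\varphi(A)$ meets at least $3/4$ of the blocks of $X_j$. The \emph{value} of a gadget is $f(Z):=0$ if $Z$ is not sound. For sound $Z$, it is $f(Z):=1$ at level $0$ and $f(Z):=f(Z_1)+f(Z_2)$ at higher levels. Clearly $f(Z)\leq2^k$ at level $k$.

\begin{lemma}\label{lemma:sound}
 If $c_1$ is small enough, then $\IP\big(f(Z^*)<2^{K-1}\big)\leq C/u_K$.
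\end{lemma}
\begin{proof}
 Each port of a gadget of level $k$ has length at least $2^{-k\beta/2}R_k/(2C_5)$. Let $A$ be a union of at least $1/16$ of the blocks of $X_i$, and $B$ a union of at least $1/4$ of the blocks of $X_j$, where $i<j$. By Lemma~\ref{lemma:noarrow} and \eqref{eq:Ku},
 \[
  \IP\big(\varphi(A)\cap B=\emptyset\big)\leq\exp\Big(-\frac{2^{-k\beta}w(R_k)}{256C_5^2}\Big)=\exp\Big(-\frac{p\,2^kn\,2^{-K(1+\beta)}}{256C_5^2}\Big)\leq e^{-3m_k}
 \]
 for small $c_1$. There are at most ten pairs $i<j$, and at most $4^{m_k}$ pairs $(A,B)$ for each. So the gadget is unsound with probability at most $10e^{-m_k}$.

 The soundness of $Z$ depends only on the values of $\varphi$ on $Z$, and the $2^{K-k}$ gadgets of level $k$ are disjoint. The proportion $Y_k$ of unsound gadgets at level $k$ is thus an average of independent indicators. For $Y:=\sum_kY_k$ we obtain $\IE Y\leq\sum_k10e^{-m_k}\leq1/4$ and
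 \[
  \sqrt{\operatorname{Var}Y}\leq\sum_{k=0}^K\big(10e^{-m_k}2^{k-K}\big)^{1/2}\leq u_K^{-1/2}\sum_{k=0}^K\big(m_ke^{-m_k}\big)^{1/2}\leq Cu_K^{-1/2}.
 \]
 The value $f(Z^*)$ counts the gadgets of level $0$ that are contained in no unsound gadget, so $f(Z^*)\geq2^K(1-Y)$. The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Holding or repeating}

Fix a sequential pebbling of $H_n$. We say that a port is \emph{visited} in a time interval if at least $1/8$ of its blocks are touched in it, and \emph{swept} if at least $3/4$ of them are. For a gadget $Z$ and a time interval $J$, put
\[
 \hold_Z(J):=\min_{t\in J}|P_t\cap Z|.
\]
The next lemma says that each unit of value either ties up $u$ pebbles or doubles the work. The backward extension in Case~1 of its proof is taken from \cite{PTC}, and the counting of nested time intervals is in the spirit of \cite{LT}.

\begin{lemma}\label{lemma:hold}
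 Let $Z$ be a sound gadget of level $k$. Suppose that its top port is visited in $I=[a,b]$, and that $|P_a\cap Z|\leq2u_k$. Then there is a family $\mathcal J$ of non-overlapping subintervals of $I$, in each of which the exit of $Z$ is swept, such that
 \begin{equation}\label{eq:hold}
  \sum_{J\in\mathcal J}2^{\hold_Z(J)/u}\geq2^{f(Z)}.
 \end{equation}
 If $u=1$, we can take $|\mathcal J|=1$.
\end{lemma}
\begin{proof}
 We begin with a consequence of soundness.
 \begin{enumerate}
  \item[(F1)] If $X_i$ is visited in $[a',b']$ and $|P_{a'}\cap Z|\leq2u_k$, then every $X_j$ with $j>i$ is swept in $[a',b']$.
 \end{enumerate}
 Indeed, we may assume $i\leq3$, so that $X_i\subseteq Z$. This port has $m\geq2^8u_k$ blocks. By Lemma~\ref{lemma:fresh}, at least $m/8-4u_k-1\geq m/16$ of them are fresh. Their images under $\varphi$ meet $3/4$ of the blocks of $X_j$, which are then touched by \eqref{eq:keyobs}.

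 We now use induction on $k$, and distinguish two cases.

 \smallskip\noindent\emph{Case 1: some $X_i$ with $i\leq3$ is visited in an interval $J\subseteq I$ with $\hold_Z(J)\geq u_k$.}
 Extend $J$ backwards within $I$ for as long as $\hold_Z(J)\geq u_k$ remains true. Then either $J$ starts at $a$, or $Z$ carries fewer than $u_k$ pebbles just before $J$. As the pebbling is sequential, $Z$ carries at most $2u_k$ pebbles at the start of $J$ in both situations. By (F1), the exit is swept in $J$. Since $\hold_Z(J)/u\geq2^k\geq f(Z)$, the family $\{J\}$ satisfies \eqref{eq:hold}.

 \smallskip\noindent\emph{Case 2: there is no such interval.}
 Call a time $t$ \emph{sparse} if $|P_t\cap Z|<u_k$. In an interval without sparse times, none of $X_0,\dots,X_3$ is visited. This gives the following.
 \begin{enumerate}
  \item[(F2)] Let $i\leq3$, and let at least half of the blocks of $X_i$ be touched in $J\subseteq I$. Then $J$ contains a sparse time, and fewer than $1/8$ of the blocks of $X_i$ are touched in $J$ before the first one. In particular, $X_i$ is visited in a final segment of $J$ that starts at a sparse time.
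 \end{enumerate}

 Suppose first that $k=0$. By (F1), $X_3$ is swept in $I$. Let $t_1$ be the first sparse time in $I$. By (F2), more than $5/8$ of the blocks of $X_3$ are touched in $[t_1,b]$. Let $t_2$ be minimal such that $X_3$ is visited in $[t_1,t_2]$. Fewer than $m_0/8$ of its blocks meet $P_{t_1}$, and each round touches at most one new block, so exactly $m_0/8$ are touched in $[t_1,t_2]$. At least half are therefore touched in $[t_2,b]$. By (F1) and (F2), the exit is swept in both $[t_1,t_2]$ and $[t_2,b]$. These two intervals satisfy \eqref{eq:hold}.

 If $k=0$ and $u=1$, then Case 2 cannot occur. Indeed, $Z$ carries no pebble at time $t_1$, and some vertex in the upper half of $X_3$ carries a pebble at a time $t\in(t_1,b]$. Let $t'$ be the last time before $t$ at which $Z$ carries no pebble. By \eqref{eq:keyobs} along the spine, every vertex in the lower half of $X_3$ is pebbled during $[t'+1,t]$. This interval is as in Case 1.

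 Now let $k\geq1$. By (F1), $X_1$ is swept in $I$. By (F2), it is visited in a subinterval at whose start $Z$ carries fewer than $u_k=2u_{k-1}$ pebbles. We obtain a family $\mathcal J_1$ of non-overlapping subintervals of $I$, in each of which $X_2$ is swept, with
 \[
  \sum_{J\in\mathcal J_1}2^{\hold_{Z_1}(J)/u}\geq2^{f(Z_1)}.
 \]
 If $Z_1$ is sound, this is the induction hypothesis. If it is not, then $f(Z_1)=0$, and (F1) for $Z$ supplies a single interval.

 The same reasoning applies to $Z_2$ within each $J\in\mathcal J_1$. It gives a family $\mathcal J_2(J)$ of non-overlapping subintervals of $J$, in each of which $X_3$ is swept, with
 \[
  \sum_{J'\in\mathcal J_2(J)}2^{\hold_{Z_2}(J')/u}\geq2^{f(Z_2)}.
 \]
 By (F2) and (F1), the exit of $Z$ is swept in every such $J'$. Since $Z_1$ and $Z_2$ are disjoint and $J'\subseteq J$, we have
 \[
  \hold_Z(J')\geq\hold_{Z_1}(J)+\hold_{Z_2}(J').
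 \]
 Hence $\mathcal J:=\bigcup_{J\in\mathcal J_1}\mathcal J_2(J)$ satisfies \eqref{eq:hold}. If $u=1$, all the families involved have one member.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:space}, lower bound}

Suppose that $f(Z^*)\geq2^{K-1}$, so that in particular $Z^*$ is sound. Consider a sequential pebbling of $H_n$ with time $T$ and space at most $s$. Lemma~\ref{lemma:hold} applies to $Z^*$ and $[0,T]$, and yields a family $\mathcal J$ with
\begin{equation}\label{eq:final}
 |\mathcal J|\,2^{s/u}\geq2^{2^{K-1}}.
\end{equation}

First take $u=1$, and let $K$ be maximal subject to \eqref{eq:Ku}. Then $f(Z^*)\geq2^{K-1}$ whp by Lemma~\ref{lemma:sound}. As $|\mathcal J|=1$, we get $s\geq2^{K-1}\geq cn^{\kappa/(\kappa+1)}$. This is the lower bound in \eqref{eq:space}.

Next, for every $K\geq0$ with $2^{K(1+\beta)}\leq c_1n$, take $u=\lfloor c_1n2^{-K(1+\beta)}\rfloor$. Then
\[
 u_K\geq\tfrac12c_1n2^{-K\beta}\geq cn^{\kappa/(\kappa+1)}.
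\]
There are $O(\log n)$ such values of $K$. By Lemma~\ref{lemma:sound}, whp $f(Z^*)\geq2^{K-1}$ holds for all of them.

Given $s$ with $n^{\kappa/(\kappa+1)}\leq s\leq c_1n/8$, let $K$ be maximal with $2^K\leq(c_1n/(8s))^\kappa$. This $K$ is among those above, because $2^{K(1+\beta)}\leq(c_1n/(8s))^{\kappa+1}\leq c_1n$. Moreover $s\leq u_K/4$, so \eqref{eq:final} gives $|\mathcal J|\geq2^{2^K/4}$. In each interval of $\mathcal J$, at least $3m_K/4-s\geq s$ pebbles are placed. Therefore
\[
 T\geq s\,2^{2^K/4}\geq n\cdot\frac sn\exp\big(c(n/s)^\kappa\big).
\]
Once $n/s$ exceeds a suitable constant, the factor $s/n$ is absorbed by halving $c$. This proves the lower bound in \eqref{eq:tradeoff}. \qed

\end{document}
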